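\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}

\title{Almost sure divergence and a strong law for divergent perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M_k,Q_k)_{k\in\mn}$ be i.i.d.\ random vectors in $\mr^2$, $\Pi_n:=M_1\cdots M_n$ and $Y_n:=\sum_{k=1}^n\Pi_{k-1}Q_k$. Goldie and Maller showed that, apart from degenerate cases, either $Y_n$ converges a.s.\ or $|Y_n|\to\infty$ in probability. We prove that the divergence is almost sure unless $|M_1|=1$ a.s., and we find its rate: $\log(|Y_n|\vee|\Pi_n|)$ is a.s.\ asymptotic to the logarithm of the largest of the numbers $|\Pi_{k-1}Q_k|$ and $|\Pi_k|$, $k\le n$. Nothing is assumed about moments, tails, signs or the dependence between $M_1$ and $Q_1$, and $|\Pi_n|$ may tend to zero, oscillate or tend to infinity. As a consequence, limit theorems without centering for the logarithm of a divergent perpetuity reduce to those for the maximum of a perturbed random walk. The main tool is a bound, with infinite time horizon, on the probability that many large summands ever cancel.
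\end{abstract}

\section{Introduction}

Let $(M_k,Q_k)_{k\in\mn}$ be an i.i.d.\ sequence with generic element $(M,Q)$. The components are real, may take either sign and may depend on each other. Set $\Pi_0:=1$, $Y_0:=0$ and
$$\Pi_n:=M_1\cdots M_n,\qquad Y_n:=\sum_{k=1}^n\Pi_{k-1}Q_k,\qquad n\in\mn.$$
The sequence $(Y_n)$ is obtained by backward iteration of the maps $t\mapsto M_kt+Q_k$. Forward iteration gives the Markov chain $X_n=M_nX_{n-1}+Q_n$, and $X_n$ has the law of $Y_n$ if $X_0=0$. Our standing assumption is
\begin{equation}\label{nondeg}
\mmp\{M=0\}=0,\quad \mmp\{|M|=1\}<1,\quad \mmp\{Q+Mr=r\}<1\ \text{ for all } r\in\mr.
\end{equation}
By Theorem 2.1 of Goldie and Maller \cite{GM}, $Y_n$ converges a.s.\ if
\begin{equation}\label{GM}
\Pi_n\to0\ \text{ a.s.}\quad\text{and}\quad\int_{(1,\infty)}\frac{\log x}{\me(\log^-|M|\wedge\log x)}\,\mmp\{|Q|\in{\rm d}x\}<\infty,
\end{equation}
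and $|Y_n|\to\infty$ in probability otherwise. In the second case $(Y_n)$ is called a \emph{divergent perpetuity}.

This leaves two questions. Does a divergent perpetuity escape to infinity, or can it return to a bounded set infinitely often, as a recurrent random walk does? And how fast does it grow? If $M$ and $Q$ are positive, then $Y_n$ increases and lies between its largest summand and $n$ times that summand. For general signs there is no such lower bound, because large summands may cancel. Nor can the first question be settled by summing the probabilities $\mmp\{|Y_n|\le x\}$. Their sum is infinite for large $x$ whenever $(X_n)$ is null recurrent, which happens both when $\Pi_n\to0$ \cite{ABI} and when $\me\log|M|=0$ \cite{BBE}.

Earlier work on the growth of $Y_n$ treats one regime at a time. One-dimensional limit theorems were proved in \cite{BR,G75,HW,Pakes,RS} under moment or tail conditions. Buraczewski and Iksanov \cite{BI} obtained functional limit theorems when $\Pi_n\to0$ and the tail of $\log|Q|$ is regularly varying and heavier than that of $\log^-|M|$. They allow both signs, and they exclude cancellation through the absence of ties in a limiting Poisson measure. Iksanov, Pilipenko and Samoilenko \cite{IPS} treated further regimes for positive $M$ and $Q$. The closest pathwise result known to us is due to Brofferio \cite{Br}: if $M>0$, $\me\log M=0$ and $\me\log^+|Q|<\infty$, then $|Y_n|\vee\Pi_n\to\infty$ a.s. It gives neither a rate nor the divergence of $|Y_n|$ itself.

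We answer both questions under \eqref{nondeg} alone. Put
$$\xi_k:=\log|M_k|,\quad \zeta_k:=\log(1\vee|M_k|\vee|Q_k|),\quad S_k:=\log|\Pi_k|,\quad \theta_k:=S_{k-1}+\zeta_k,$$
and write $\xi$, $\zeta$ for generic copies. Let $H_0:=0$ and
$$H_n:=\max_{k\le n}\theta_k=\log\max_{1\le k\le n}\big(1\vee|\Pi_k|\vee|\Pi_{k-1}Q_k|\big),\qquad \rho_n:=\log(1\vee|Y_n|\vee|\Pi_n|).$$
Thus $H_n$ is the running maximum of the perturbed random walk $(\theta_k)$. It does not involve the signs of the $M_k$ and $Q_k$.

\begin{Theorem}\label{main1}
Suppose that \eqref{nondeg} holds and \eqref{GM} fails. Then $H_n\to\infty$ and $|Y_n|\to\infty$ a.s.
\end{Theorem}

\begin{Theorem}\label{main2}
Under the assumptions of Theorem \ref{main1},
\begin{align}
&\lim_{n\to\infty}\frac{\log(|Y_n|\vee|\Pi_n|)}{H_n}=1\quad\text{a.s.},\label{slln}\\
&\liminf_{n\to\infty}\frac{\log|Y_n|}{H_{n-[n^\gamma]}}\ge1\quad\text{a.s.\ for every }\gamma\in(0,1),\label{delay}\\
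&\lim_{n\to\infty}\frac{\log|Y_n|}{H_n}=1\quad\text{in probability}.\label{wlln}
\end{align}
\end{Theorem}

\begin{Rem}
If $\Pi_n\to0$ a.s., then \eqref{slln} reads $\log|Y_n|\sim\log\max_{k\le n}|\Pi_{k-1}Q_k|$ a.s. In general $|\Pi_n|$ cannot be omitted from \eqref{slln}; that is, \eqref{wlln} need not hold a.s. To see this, let $(M,Q)$ equal $(2,1)$ or $(R,1-R)$, with probability $1/2$ each, where $R\ge2$ and $\log R$ has a slowly varying tail. Here $H_n=S_n$, and Darling's theorem \cite{Darling} gives $\limsup_n\xi_n/S_{n-1}=\infty$ a.s. If step $n$ is of the second kind and step $n+1$ is of the first, then $Y_{n+1}=Y_{n-1}+\Pi_{n-1}$, so the $n$th summand is cancelled. The conditional Borel--Cantelli lemma now shows that $\liminf_n\log|Y_n|/H_n=0$ a.s.

None of the conditions in \eqref{nondeg} can be dropped from Theorem \ref{main1}. If $\mmp\{M=0\}>0$, the series terminates. If $M=1$, then $(Y_n)$ may be a recurrent random walk. If $Q=r(1-M)$, then $Y_n=r(1-\Pi_n)$.
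\end{Rem}

Let $D$ be the Skorokhod space on $[0,\infty)$, with either the $J_1$- or the $M_1$-topology.

\begin{Cor}\label{cor1}
Let the assumptions of Theorem \ref{main1} hold, and let $0<b_n\to\infty$.
\begin{itemize}
\item[(a)] $\log|Y_n|/b_n$ converges in distribution if and only if $H_n/b_n$ does, and the limits agree.
\item[(b)] $\rho_{[n\cdot]}/b_n$ converges weakly in $D$ if and only if $H_{[n\cdot]}/b_n$ does, and the limits agree. The same holds with $\log^+|Y_{[n\cdot]}|$ in place of $\rho_{[n\cdot]}$ if $\Pi_n\to0$ a.s., or if $S_{[n\cdot]}/b_n$ converges weakly to a continuous process.
\item[(c)] If $(b_n)$ is regularly varying, then a.s.\ $\log|Y_n|/b_n$ and $H_n/b_n$ have the same upper limit and the same lower limit.
\end{itemize}
\end{Cor}

\begin{Rem}
Limit theorems for maxima of perturbed random walks are given in \cite{IP,IPS}. Part (b) reduces the theorems of \cite{BI} on $Y_n$ to statements of this kind. To replace $\log^+$ by $\log$ one needs a lower bound for $\min_k|Y_k|$, whereas the argument in \cite{BI} bounds $\max_k|Y_k|$. Theorem \ref{main1} supplies the bound: $\sup_{k\ge1}\log^-|Y_k|<\infty$ a.s., provided that no $Y_k$, $k\ge1$, has an atom at zero.

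For an oscillating example, let $\me\xi=0$, $\me\xi^2=v^2\in(0,\infty)$ and $\me(\log^+|Q|)^2<\infty$. Then $H_n=\max_{k\le n}S_k+o(\sqrt n)$ a.s. Hence $\log^+|Y_{[n\cdot]}|/(v\sqrt n)$ converges weakly to the running maximum of a Brownian motion, and $\limsup_n\log|Y_n|/\sqrt{2v^2n\log\log n}=1$ a.s.
\end{Rem}

There is also a counterpart for the forward chain.

\begin{Cor}\label{cor2}
Suppose that \eqref{nondeg} holds and that $\liminf_n|\Pi_n|=0$ a.s. Put $H_n^*:=\max_{k\le n}(\zeta_k-S_k)$. Then, for any $X_0$,
$$\log^+|X_n|=S_n+(1+o(1))H_n^*\quad\text{a.s.}$$
\end{Cor}

In particular, $\log|\Pi_n|\sim\min_{k\le n}\log|\Pi_k|$ along any sequence of times at which $X_n$ stays bounded. This gives the exact logarithmic rate in the local contraction property of Babillot, Bougerol and Elie \cite{BBE}. That property was recently extended to matrix coefficients in \cite{ABP}. Our method uses the commutativity of the $M_k$ and does not cover matrices.

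Section \ref{tool} contains the main estimate, Theorem \ref{aux}. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{s3} and \ref{s4}, and the corollaries in Section \ref{s5}. Some of the ideas have earlier sources. Comparison with the maximal term is the guiding principle of \cite{BI}. Symmetrizing a perpetuity while keeping the products fixed goes back to Grincevi\v{c}ius \cite{G80} and is used in \cite{GM}. The Fourier integral in Lemma \ref{occ} is a smoothed form of the potential kernel of a random walk \cite{Spitzer}.

\section{Main technical tool}\label{tool}

In this section only \eqref{nondeg} is assumed. The letters $c$ and $C$ denote positive constants that depend only on the law of $(M,Q)$ and may change from line to line. Let $\cF_n$ be the $\sigma$-algebra generated by the first $n$ steps $(M_k,Q_k)$. Given a stopping time $\tau$, a prime marks a quantity built from the shifted sequence $(M_{\tau+k},Q_{\tau+k})_{k\in\mn}$. Thus $Y_{\tau+n}=Y_\tau+\Pi_\tau Y_n'$ and $\theta_{\tau+k}=S_\tau+\theta_k'$. We shall often use that
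\begin{equation}\label{basic}
|Y_k-Y_{k-1}|\le e^{\theta_k},\qquad S_k\le H_k,\qquad H_{\tau+n}\le H_\tau+H_n'.
\end{equation}

Call $k$ an \emph{exceedance} of $h\in\mr$ if $\theta_k>h$. Let $\sigma_a(h)$ be the $a$th exceedance of $h$, with $\sigma_a(h)=\infty$ if there are fewer than $a$ of them.

\begin{Theorem}\label{aux}
For all $y,h\in\mr$ and $a\in\mn$,
$$\mmp\big\{|Y_n-y|\le e^h\text{ for some }n\in\mn\text{ with }n\ge\sigma_a(h)\big\}\le Ca^{-1/4}.$$
\end{Theorem}

The point is that time is measured by the number of exceedances, however long the waits between them. We need two lemmas. The first shows that exceedances cannot accumulate at one level.

\begin{Lemma}\label{occ}
For all $h,z\in\mr$ and $a\in\mn$,
\begin{align}
&\me\,\#\{k\le\sigma_a(h):z\le\theta_k\le z+1\}\le C\big(\sqrt a+(h-z)^+\big),\label{occ1}\\
&\me\sum_{k\le\sigma_a(h)}\big(1\wedge e^{\theta_k-h}\big)\le Ca.\label{occ2}
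\end{align}
\end{Lemma}

\begin{proof}
Let $\varphi(t):=\me e^{{\rm i}t\xi}$. Since $\mmp\{\xi\ne0\}>0$, there is $\delta\in(0,1/2]$ such that
$$|1-\varphi(t)|\ge\me(1-\cos t\xi)\ge ct^2,\qquad|t|\le4\delta.$$
The function $\kappa(x):=(\sin(\delta x)/(\delta x))^4$ is at least $1/2$ on $[-1,1]$. It can be written as $\kappa(x)=\int e^{{\rm i}tx}g(t)\,{\rm d}t$, where $g$ is bounded and vanishes outside $[-4\delta,4\delta]$. For $u\in\mr$, put
$$f_u(x):=\int_{-4\delta}^{4\delta}e^{{\rm i}tx}g(t)\,\frac{2-2\cos ut}{1-\varphi(t)}\,{\rm d}t.$$
Then $|f_u|\le C\int_\mr t^{-2}(1-\cos ut)\,{\rm d}t\le C|u|$ and
$$f_u(x)-\me f_u(x+\xi)=2\kappa(x)-\kappa(x+u)-\kappa(x-u).$$
Fix $n\in\mn$ and let $\tau:=\sigma_a(h)\wedge n$. By optional stopping, for all $x\in\mr$,
$$\Big|\me\sum_{k\le\tau}\big(2\kappa(x+S_{k-1})-\kappa(x+u+S_{k-1})-\kappa(x-u+S_{k-1})\big)\Big|\le C|u|.$$
Put $G(z):=\me\sum_{k\le\tau}\kappa(\theta_k-z)\in[0,n]$. The variable $\zeta_k$ is independent of $\cF_{k-1}$, and $\{k\le\tau\}\in\cF_{k-1}$. So we may take $x=s-z$ above and integrate over $s$ with respect to the law of $\zeta$. This gives $|2G(z)-G(z+u)-G(z-u)|\le C|u|$. Since $G\ge0$, it follows that
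\begin{equation}\label{harnack}
G(z)\le2G(s)+C|z-s|,\qquad z,s\in\mr.
\end{equation}

Let $z\ge h$ and $L\ge1$. Averaging \eqref{harnack} over $s\in[z,z+L]$ yields
$$G(z)\le\frac2L\,\me\sum_{k\le\tau}\int_z^\infty\kappa(\theta_k-s)\,{\rm d}s+CL.$$
At most $a$ indices $k\le\tau$ have $\theta_k>z$, and each contributes at most $C$ to the sum. For $i\in\mn_0$, an index with $z-i-1<\theta_k\le z-i$ contributes at most $C(1+i)^{-3}$. By \eqref{harnack}, the expected number of such indices is at most $2G(z-i)\le4G(z)+Ci$. Hence
$$G(z)\le C(a+G(z))/L+CL.$$
Taking $L$ to be a large constant multiple of $\sqrt a$ gives $G(z)\le C\sqrt a$. For $z<h$, \eqref{harnack} then gives $G(z)\le C(\sqrt a+h-z)$. Letting $n\to\infty$ proves \eqref{occ1}. Finally, by \eqref{occ1}, the left-hand side of \eqref{occ2} is at most $a+C\sum_{i\ge0}e^{-i}(\sqrt a+i+1)$.
\end{proof}

Put $v_k:=(Q_k,1-M_k)$ and
$$\Delta_k:=\Pi_{k-1}\det(v_k,v_{k+1})=\Pi_{k-1}\big(Q_k(1-M_{k+1})-Q_{k+1}(1-M_k)\big).$$
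For $n\ge k+1$, interchanging steps $k$ and $k+1$ leaves $\Pi_n$ unchanged and replaces $Y_n$ by $Y_n-\Delta_k$. The second lemma says that this change often has size comparable to $e^{\theta_k}$.

\begin{Lemma}\label{swap}
There are $B,p>0$ such that the events
$$A_k:=\big\{\big|\log|\Delta_j|-\theta_k\big|\le B\text{ for some }j\in\{k,k+1\}\big\}\in\cF_{k+2}$$
satisfy $\mmp\{A_k\,|\,\cF_k\}\ge p$ a.s.\ for all $k\in\mn$.
\end{Lemma}

\begin{proof}
By \eqref{nondeg}, the support of $v_1$ is not contained in a line through the origin. Choose two linearly independent vectors in this support. For every unit vector, its determinant with one of the two is at least a fixed positive constant in absolute value. Passing to small neighbourhoods of the two vectors, we find $c>0$ such that
\begin{equation}\label{det}
\mmp\{c|u|\le|\det(u,v_1)|\le|u|/c\}\ge c,\qquad u\in\mr^2.
\end{equation}
If $|v_k|\ge1/2$, then $|v_k|/3\le e^{\zeta_k}\le3|v_k|$. We take $j=k$ and apply \eqref{det} with $u=v_k$. If $|v_k|<1/2$, then $|S_k-\theta_k|\le\log2$. We take $j=k+1$ and note that $\det(v_{k+1},v_{k+2})$ is independent of $\cF_k$ and is nonzero with positive probability.
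\end{proof}

\begin{proof}[Proof of Theorem \ref{aux}]
Write $\sigma_a$ for $\sigma_a(h)$, and call $n$ a \emph{hit} if $|Y_n-y|\le e^h$. It suffices to show that, for $a\ge2$,
\begin{equation}\label{stage}
\mmp\{\text{there is a hit in }[\sigma_{2a},\sigma_{4a})\}\le Ca^{-1/4},
\end{equation}
because these bounds can be summed over $a,2a,4a,\ldots$ Put $K:=\lceil a^{1/4}\rceil$. Call a finite set $J\subset\mn$ \emph{lacunary} if the numbers $\log|\Delta_j|$, $j\in J$, are at least $h-B$ and differ pairwise by at least $2$.

\smallskip
\noindent{\sc Step 1.} We show that
\begin{equation}\label{lac}
\mmp\{\sigma_a<\infty,\ [1,\sigma_a+1]\text{ contains no lacunary set of size }2K\}\le CK/\sqrt a.
\end{equation}
Examine the exceedances $k\le\sigma_a$ in increasing order. We \emph{test} $k$ if
\begin{itemize}
\item neither $k-1$ nor $k-2$ was tested;
\item fewer than $2K$ earlier indices were marked;
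\item $|\theta_k-\theta_i|>2B+2$ for each earlier marked index $i$.
\end{itemize}
A tested index $k$ is \emph{marked} if $A_k$ occurs. The event that $k$ is tested belongs to $\cF_k$. By Lemma \ref{swap}, the expected number of tests is therefore at most $2K/p$.

Let $i$ be the $l$th marked index, $l\le2K$. Then $i+2$ is a stopping time, and $\theta_i>h$ when $i<\infty$. Apply \eqref{occ1} to the sequence shifted by $i+2$. It shows that the expected number of $k\in(i+2,\sigma_a]$ with $|\theta_k-\theta_i|\le2B+2$ is at most $C\sqrt a$.

Suppose that $\sigma_a<\infty$ and that fewer than $2K$ indices are marked. Then each of the $a$ exceedances is tested, or follows a test by one or two steps, or is counted in the preceding paragraph. By Markov's inequality, this has probability at most $(6K/p+2KC\sqrt a)/a\le CK/\sqrt a$. If instead $2K$ indices are marked, then the indices $j$ supplied by the corresponding events $A_k$ form a lacunary subset of $[1,\sigma_a+1]$. This proves \eqref{lac}.

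\smallskip
\noindent{\sc Step 2.} Let $\mathcal P$ be the set of odd, or the set of even, positive integers. Let $T$ be the least $n$ such that $\mathcal P\cap[1,n-1]$ contains a lacunary set of size $K$. This is a stopping time. Let $U$ be the $4a$th exceedance of $h$ after time $T$. We show that
\begin{equation}\label{hit}
\mmp\{T<\infty,\text{ there is a hit in }[T,U)\}\le Ca2^{-K}.
\end{equation}
Fix $t$ and $J$. Let $E\in\cF_t$ be the event that $T=t$ and that $J$ is the lexicographically first lacunary $K$-subset of $\mathcal P\cap[1,t-1]$. The pairs $(j,j+1)$, $j\in J$, are disjoint. Interchanging the steps within some of these pairs gives a group of $2^K$ measure-preserving transformations. They preserve $|\Delta_j|$ for every $j\in\mathcal P$, and hence they preserve $E$. They also preserve $\Pi_t$ and the steps after $t$. So on $E$ they preserve $U$, the differences $Y_n-Y_t$ for $n\ge t$, and
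$$\Lambda:=\sum_{t<k\le U}\big(1\wedge e^{\theta_k-h}\big).$$

Along an orbit in $E$, the variable $Y_t$ is changed by $-\sum_{j\in I}\Delta_j$, where $I$ runs through the subsets of $J$. Since $J$ is lacunary and $e^2>3$, the resulting $2^K$ values differ pairwise by at least $e^{h-B}/2$.

On the other hand, the set $\{Y_n-Y_t:t\le n<U\}$ is covered by at most $1+\Lambda$ intervals of length $2e^h$. Indeed, start a new interval, centred at the current point, whenever the sequence leaves the previous one. By \eqref{basic}, the summands of $\Lambda$ between two consecutive starts add up to at least $1$. Thus a hit in $[t,U)$ forces $Y_t$ into a union of at most $1+\Lambda$ intervals of length $4e^h$, and this union is constant along the orbit. It contains at most $C(1+\Lambda)$ of the $2^K$ values. Averaging over the group and applying \eqref{occ2} to the sequence shifted by $t$, we obtain
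$$\mmp\{E,\text{ there is a hit in }[t,U)\}\le C2^{-K}\,\me(1+\Lambda;E)\le Ca2^{-K}\,\mmp(E).$$
Summing over $t$ and $J$ gives \eqref{hit}.

\smallskip
\noindent{\sc Step 3.} Suppose that there is a hit in $[\sigma_{2a},\sigma_{4a})$ and that the event in \eqref{lac} does not occur. For one of the two choices of $\mathcal P$ we then have $T\le\sigma_a+2\le\sigma_{2a}$, and always $U\ge\sigma_{4a}$. So the probability in \eqref{stage} is at most $CK/\sqrt a+Ca2^{-K}\le Ca^{-1/4}$.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{s3}

The event $\{\sup_k\theta_k<\infty\}$ is a tail event, so its probability is $0$ or $1$. By \eqref{occ2} with $a=1$, we have $\sum_ke^{\theta_k}<\infty$ a.s.\ on $\{\sup_k\theta_k\le h\}$, for each $h$. If the probability were $1$, then $Y_n$ would converge a.s., by \eqref{basic}. The Goldie--Maller theorem excludes this. Hence $H_n\to\infty$ a.s., and every $\sigma_a(h)$ is a.s.\ finite. Theorem \ref{aux} with $y=0$ now gives
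$$\mmp\{|Y_n|\le e^h\text{ infinitely often}\}\le Ca^{-1/4}$$
for all $h$ and $a$. Letting $a\to\infty$ and then $h\to\infty$ completes the proof.\qed

\section{Proof of Theorem \ref{main2}}\label{s4}

We first bound the probability that a given large value of $\rho_n$ is later reduced by a fixed fraction (Lemma \ref{deep}). With heavy tails this bound may decay arbitrarily slowly. We then show that $H_n$ visits so few scales that the bounds along the path are nevertheless summable (Lemma \ref{scales}).

In proving \eqref{slln} and \eqref{delay} we may assume that
\begin{equation}\label{lazy}
\mmp\{(M,Q)=(1,0)\}\ge1/2.
\end{equation}
Indeed, form a new i.i.d.\ sequence by tossing a fair coin at each time and using either the next original step or $(1,0)$. Condition \eqref{nondeg} is preserved. The triple $(Y_n,\Pi_n,H_n)$ runs through the same values, and the $n$th original step is made at a time a.s.\ asymptotic to $2n$. So \eqref{slln} for the new sequence implies \eqref{slln} for the original one. Likewise \eqref{delay} for the new sequence, with exponent $\gamma/2$, implies \eqref{delay} for the original one with exponent $\gamma$. We assume \eqref{lazy} until the proof of \eqref{wlln}.

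For a random variable $Z$, put $q(Z,L):=\sup_x\mmp\{x\le Z\le x+L\}$. The Kolmogorov--Rogozin inequality \cite[Chapter 2]{Petrov} states that $q(S_n,L)\le C(L/\lambda)\big(n(1-q(\xi,\lambda))\big)^{-1/2}$ for $0<\lambda\le L$. Under \eqref{lazy} we have $1-q(\xi,\lambda)\ge\mmp\{|\xi|>\lambda\}$, whence
\begin{equation}\label{KR}
q(S_n,L)\le\frac{CL}{\lambda\sqrt{n\,\mmp\{|\xi|>\lambda\}}},\qquad0<\lambda\le L.
\end{equation}

Put $\ell_k:=|\xi_k|\vee\zeta_k$ and $w(x):=\me(1\wedge\ell_1/x)$ for $x>0$. The function $w$ is positive, continuous and nonincreasing, and it tends to $0$ at infinity. The function $xw(x)$ is nondecreasing.

\begin{Lemma}\label{deep}
Let $y\in\mr$, $d>0$, $m\in\mn$ and $r:=e^{-d}(1\vee|y|)$. The probability that there is $n\ge0$ such that
\begin{equation}\label{bad}
|Y_n-y|\le r\quad\text{and}\quad\big(n\ge m\ \text{ or }\ |\Pi_n|\le r\big)
\end{equation}
is at most $C(m^{-1/10}+mw(d))$.
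\end{Lemma}

\begin{proof}
Since $w(d)\ge w(1)(1\wedge d^{-1})$, the claim is trivial for $d<16m$. So let $d\ge16m$. The event $W:=\{\ell_1+\dots+\ell_m\le d/8\}$ satisfies $\mmp(W^c)\le8mw(d)$. On $W$,
$$|S_k|\le d/8,\qquad|\theta_k|\le d/8,\qquad|Y_k|\le me^{d/8}\le e^{d/4},\qquad1\le k\le m.$$
Put $x:=\log^+|y|$, so that $r=e^{x-d}$.

\smallskip
\noindent{\sc Case $x\le d/2$.} On $W$ we have $|\Pi_n|>r$ for $n\le m$, and $\sigma_m(\log r)=m$. By Theorem \ref{aux}, the probability that $W$ occurs and \eqref{bad} holds for some $n$ is at most $Cm^{-1/4}$.

\smallskip
\noindent{\sc Case $x>d/2$.} On $W$ we have $|Y_n|\le e^{-d/4}|y|$ for $n\le m$, so \eqref{bad} fails for these $n$. Let primes refer to the shift by $m$. Put $h:=x-7d/8$ and $a:=\lceil m^{2/5}\rceil$. On $W$, relation \eqref{bad} with $n=m+l$ implies
$$\big|Y_l'-(y-Y_m)/\Pi_m\big|\le e^h.$$
By Theorem \ref{aux}, applied conditionally on $\cF_m$, this happens for some $l\ge\sigma_a'(h)$ with probability at most $Ca^{-1/4}$.

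It remains to consider $l<\sigma_a'(h)$. Let $Z_0:=0$, and let $Z_i$ be the value of $Y'$ at time $\sigma_i'(h)$, if that time is finite. By \eqref{occ2} and Markov's inequality, outside an event of probability $C/a$ every $Y_l'$ with $l<\sigma_a'(h)$ is within $a^2e^h$ of some $Z_i$, $0\le i<a$. On $W$, \eqref{bad} then implies
$$|\Pi_mZ_i-y|\le r+|Y_m|+a^2e^{h+d/8}\le\big(e^{-d}+e^{-d/4}+a^2e^{-3d/4}\big)|y|\le|y|/2.$$
Hence $\big|S_m+\log|Z_i|-x\big|\le\log2$ for some $i<a$. The $Z_i$ are independent of $S_m$, so by \eqref{KR} this has probability at most $Ca/\sqrt m$. Finally, $a^{-1/4}+a^{-1}+a/\sqrt m\le Cm^{-1/10}$.
\end{proof}

For $j\in\mn_0$, let $t_j:=\inf\{n:2^j\le H_n<2^{j+1}\}$, and let $\mathcal J:=\{j:t_j<\infty\}$ be the set of scales visited by $(H_n)$.

\begin{Lemma}\label{scales}
For every $\beta>0$,
$$\sum_{j\in\mathcal J}\big(t_j^{-\beta}+w(2^j)^\beta\big)<\infty\quad\text{a.s.}$$
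\end{Lemma}

\begin{proof}
{\sc Step 1.} We show that
\begin{equation}\label{count}
\me\,\#\{j:t_j\le N\}\le C\log N,\qquad N\ge2.
\end{equation}
Let $\chi$ be independent of the steps, with $\mmp\{\chi\ge n\}=(1-1/N)^n$ for $n\in\mn_0$. Put $F(x):=\mmp\{H_\chi<x\}$, and note that $F(1)\ge\mmp\{\chi=0\}=1/N$. By the last inequality in \eqref{basic}, the strong Markov property at $t_j$ and the lack of memory of $\chi$,
$$\mmp\{t_j\le\chi\}\,F(2^j)\le\mmp\{2^j\le H_\chi<2^{j+2}\}=F(2^{j+2})-F(2^j).$$
Since $1\wedge(s-1)\le\log_2s$ for $s\ge1$, we get
$$\mmp\{t_j\le\chi\}\le\log_2F(2^{j+2})-\log_2F(2^j).$$
The sum over $j$ telescopes and is at most $2\log_2N$. As $\mmp\{\chi\ge N\}\ge1/4$, this proves \eqref{count}. Splitting the values of $t_j$ into dyadic blocks, we infer that $\me\sum_{j\in\mathcal J}t_j^{-\beta}<\infty$.

\smallskip
\noindent{\sc Step 2.} We show that late records are unlikely to be low. Precisely, if $N\ge2$ and $x>0$ satisfy $\mmp\{\ell_1>2x\}\ge N^{-1/10}$, then
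\begin{equation}\label{late}
\mmp\{\theta_n=H_n\le x\text{ for some }n>2N\}\le CN^{-1/8}.
\end{equation}
It suffices to prove this bound for the event $E$ that $\theta_n=H_n\le x$ for some $n\in(2N,3N]$. The bounds can then be summed along the sequence obtained by iterating $N\mapsto[3N/2]$.

Put $\pi:=\mmp\{H_N\le x\}$, so that $\mmp(E)\le\pi$. We may assume that $\pi>0$. Let primes refer to the shift by $2N$. On $E$ we have $H_N\le x$ and $S_{2N}+H_k'\in[0,x]$ for some $k\le N$. Cover the set $\{H_k':0\le k\le N\}$ by intervals of length $x$ as follows. Begin with $[0,x]$, and start the new interval $[H_k',H_k'+x]$ whenever $H_k'$ leaves the current one. By \eqref{basic}, each interval is the last one with conditional probability at least $\pi$. So the expected number of intervals is at most $1/\pi$. Conditioning on the first and the third block of $N$ steps, and using the independence of $S_{2N}-S_N$ from these blocks, we obtain
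\begin{equation}\label{middle}
\mmp(E)\le\pi\cdot\pi^{-1}\cdot q(S_N,2x)=q(S_N,2x).
\end{equation}

Put $s:=\me(1\wedge|\xi|/x)$. Suppose first that $s\ge N^{-1/4}$. Since $\mmp\{|\xi|>sx/2\}\ge s/2$, \eqref{middle} and \eqref{KR} with $\lambda=sx/2$ give
$$\mmp(E)\le Cs^{-3/2}N^{-1/2}\le CN^{-1/8}.$$
Suppose now that $s<N^{-1/4}$. Then $\mmp\{\zeta>2x\}\ge N^{-1/10}-N^{-1/4}$. Let $m:=\lceil N^{1/8}\rceil$. If $H_N\le x$, then either $|\xi_1|+\dots+|\xi_m|>x$ or $\zeta_k\le2x$ for all $k\le m$. Hence
$$\mmp(E)\le\pi\le ms+\exp(1-N^{1/40})\le CN^{-1/8}.$$
This proves \eqref{late}.

\smallskip
\noindent{\sc Step 3.} For large $i$, choose $z_i$ with $w(z_i)=2^{-i}$, and put $x_i:=2^{-i-2}z_i$ and $N_i:=2^{10(i+1)}$. From $w(z_i)\le2^{-i-1}+\mmp\{\ell_1>2x_i\}$ we get $\mmp\{\ell_1>2x_i\}\ge N_i^{-1/10}$. By \eqref{late}, \eqref{count}, Markov's inequality and the Borel--Cantelli lemma, the following hold a.s.\ for all large $i$:
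\begin{itemize}
\item every $j\in\mathcal J$ with $2^{j+1}\le x_i$ has $t_j\le2N_i$;
\item at most $i^3$ indices $j$ have $t_j\le2N_i$.
\end{itemize}
If $w(2^j)>2^{-i}$, then $2^j<z_i$, and at most $i+4$ integers $j$ satisfy $x_i/2<2^j<z_i$. So a.s.
$$\#\{j\in\mathcal J:w(2^j)>2^{-i}\}\le2i^3$$
for all large $i$. This implies $\sum_{j\in\mathcal J}w(2^j)^\beta<\infty$ a.s.
\end{proof}

\noindent{\sc Proof of \eqref{slln} and \eqref{delay}.} Put $\bar\rho_n:=\max_{k\le n}\rho_k$. We first check that
\begin{equation}\label{barrho}
\bar\rho_n/H_n\to1\quad\text{a.s.}
\end{equation}
Since $|\Pi_{k-1}Q_k|\le|Y_k|+|Y_{k-1}|$, we have $\bar\rho_n\ge H_n-\log2$. By \eqref{occ2} with $a=1$, Markov's inequality and the Borel--Cantelli lemma, a.s.
$$\sum_{k<\sigma_1(h)}e^{\theta_k}\le h^2e^h\quad\text{for all large }h\in\mn.$$
Taking $h=\lceil H_n\rceil$ gives $\bar\rho_n\le H_n+O(\log H_n)$, and \eqref{barrho} follows.

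Fix $\varepsilon,\gamma\in(0,1)$. Define a.s.\ finite stopping times by
$$\tau_0:=\inf\{n:\rho_n\ge1\},\qquad\tau_{i+1}:=\inf\{n>\tau_i:\rho_n>(1+\varepsilon)\rho_{\tau_i}\}.$$
Put $u_i:=\rho_{\tau_i}=\bar\rho_{\tau_i}$ and $w_i:=w(\varepsilon u_i)$. For large $i$, define $j(i)\in\mathcal J$ by $2^{j(i)}\le H_{\tau_i}<2^{j(i)+1}$. Then $\tau_i\ge t_{j(i)}$. By \eqref{barrho}, eventually $2^{j(i)-1}\le u_i\le2^{j(i)+2}$, so that $w_i\le(2/\varepsilon)w(2^{j(i)})$. As $u_{i+1}\ge(1+\varepsilon)u_i$, the map $i\mapsto j(i)$ has bounded multiplicity. Lemma \ref{scales} therefore gives
\begin{equation}\label{sum}
\sum_i\big(\tau_i^{-\beta}+w_i^\beta\big)<\infty\quad\text{a.s.\ for every }\beta>0.
\end{equation}

Let $m_i:=\lceil w_i^{-1/2}\wedge\tau_i^{\gamma/2}\rceil$. Let $E_i$ be the event that, for some $n\ge\tau_i$,
$$|Y_n|\le e^{(1-\varepsilon)u_i}\quad\text{and}\quad\big(n\ge\tau_i+m_i\ \text{ or }\ |\Pi_n|\le e^{(1-\varepsilon)u_i}\big).$$
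Apply Lemma \ref{deep} to the sequence shifted by $\tau_i$, with $y=-Y_{\tau_i}/\Pi_{\tau_i}$, $d=\varepsilon u_i$ and $m=m_i$. Here $r|\Pi_{\tau_i}|=e^{(1-\varepsilon)u_i}$, so
$$p_i:=\mmp\{E_i\,|\,\cF_{\tau_i}\}\le C\big(w_i^{1/20}+\tau_i^{-\gamma/20}\big).$$
By \eqref{sum}, $\sum_ip_i<\infty$ a.s. For each $L>0$, the event $\{p_0+\dots+p_i\le L\}$ belongs to $\cF_{\tau_i}$, and hence
$$\sum_i\mmp\{E_i,\ p_0+\dots+p_i\le L\}\le L.$$
It follows that a.s.\ only finitely many $E_i$ occur.

If $n$ is large and $\tau_i\le n<\tau_{i+1}$, we conclude that
$$\rho_n\ge(1-\varepsilon)u_i\ge\frac{1-\varepsilon}{1+\varepsilon}\,\bar\rho_n.$$
Next, let $n$ be large and $\tau_i\le n-[n^\gamma]<\tau_{i+1}$. Then $m_i\le[n^\gamma]$, so $n\ge\tau_i+m_i$ and
$$\log|Y_n|\ge(1-\varepsilon)u_i\ge\frac{1-\varepsilon}{1+\varepsilon}\,\bar\rho_{n-[n^\gamma]}.$$
In view of \eqref{barrho}, letting $\varepsilon\to0$ proves \eqref{slln} and \eqref{delay}.

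\smallskip
\noindent{\sc Proof of \eqref{wlln}.} We no longer assume \eqref{lazy}. Let $n\ge m$. Apply Theorem \ref{aux} to the sequence shifted by $n-m$, with $y=-Y_{n-m}/\Pi_{n-m}$ and $a=m$. This gives
$$\mmp\{\log|Y_n|\le S_{n-m}+h\}\le Cm^{-1/4}+\mmp\Big\{\min_{k\le m}\theta_k\le h\Big\}.$$
The right-hand side becomes small if we first take $m$ large and then $-h$ large. Since $S_n-S_{n-m}$ has the law of $S_m$, we obtain
$$\lim_{x\to\infty}\limsup_{n\to\infty}\mmp\{S_n-\log|Y_n|>x\}=0.$$
Now $\log(|Y_n|\vee|\Pi_n|)-\log|Y_n|=(S_n-\log|Y_n|)^+$ and $H_n\to\infty$ a.s. So \eqref{wlln} follows from \eqref{slln}.\qed

\section{Proofs of the corollaries}\label{s5}

\noindent{\sc Proof of Corollary \ref{cor1}.} Part (a) is immediate from \eqref{wlln}.

For (b), fix $T>0$ and $\varepsilon\in(0,1)$. By \eqref{slln}, a.s.
\begin{equation}\label{unif}
\max_{k\le nT}|\rho_k-H_k|\le\varepsilon H_{[nT]}+O(1),\qquad n\to\infty.
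\end{equation}
If either process converges weakly, then \eqref{unif} shows that $H_{[nT]}/b_n$ is tight. As $\varepsilon$ is arbitrary, the difference of the two processes then tends to zero in probability, uniformly on $[0,T]$. This proves the first assertion.

If $\Pi_n\to0$ a.s., then $\rho_k=\log^+|Y_k|$ for all large $k$. In general, put $\hat k:=k-[\sqrt k]$. Either $\rho_k=\log^+|Y_k|$, or $\rho_k=S_k\le H_{\hat k}+(S_k-S_{\hat k})^+$. So \eqref{slln} and \eqref{delay} give, for large $k$,
$$(1-\varepsilon)H_k-(S_k-S_{\hat k})^+\le\log^+|Y_k|\le(1+\varepsilon)H_k.$$
If $S_{[n\cdot]}/b_n$ has a continuous weak limit, then $\max_{k\le nT}|S_k-S_{\hat k}|/b_n\to0$ in probability. The argument that followed \eqref{unif} now applies to $\log^+|Y_k|$.

For (c), we have $(1-o(1))H_{\hat n}\le\log|Y_n|\le(1+o(1))H_n$ a.s. It remains to note that $b_{\hat n}\sim b_n$ and that $\hat n$ runs through all large integers.\qed

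\medskip
\noindent{\sc Proof of Corollary \ref{cor2}.} Let a star refer to the pair $(1/M,Q/M)$, which also satisfies \eqref{nondeg}. Then $\Pi_n^*=1/\Pi_n$, $\theta_k^*=\zeta_k-S_k$ and $X_n=\Pi_n(X_0+Y_n^*)$. Since $\limsup_n|\Pi_n^*|=\infty$ a.s., condition \eqref{GM} fails for the starred pair. Moreover,
$$\log^+|X_n|=S_n+\log\big(|X_0+Y_n^*|\vee|\Pi_n^*|\big).$$
By Theorem \ref{main1}, removing $X_0$ changes the last logarithm by $o(1)$ a.s. The claim now follows from \eqref{slln}.\qed

\end{document}
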